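\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumitem}
\setlist[enumerate,1]{label=(\Roman*)}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{condition}[theorem]{Condition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}

\newcommand{\La}{\Lambda}
\newcommand{\ep}{\epsilon}
\newcommand{\R}{\mathbb{R}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\bP}{\mathbf{P}}
\newcommand{\bE}{\mathbf{E}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cT}{\mathcal{T}}
\DeclareMathOperator{\Cp}{Cap}

\begin{document}
\title[Integral tests for $\Lambda$-Fleming-Viot processes]{Integral tests for the moduli of continuity of $\Lambda$-Fleming-Viot processes}
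\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine the upper functions for the moduli of continuity of the ancestry process of a $\La$-Fleming-Viot process with Brownian spatial motion in $\R^d$. If the branching mechanism $\psi$ attached to $\La$ has lower Matuszewska index greater than one, they are described by an explicit integral test, for the modulus over any compact set of times. This gives a Chung-Erd\H{o}s-Sirao test for the global modulus and Kolmogorov tests for the two local moduli, and it sharpens the exact constants found by Liu and Zhou. The condition on $\psi$ is optimal. For every other $\La$, either the global modulus has no upper function, or no integral test describes its upper functions.
\end{abstract}
\maketitle

\section{Introduction}

A $\La$-Fleming-Viot process describes the spatial distribution of a large population of constant size. The individuals move as Brownian motions in $\R^d$, and they reproduce in such a way that the genealogy of a sample is a $\La$-coalescent; see Birkner and Blath \cite{BB} for a survey. Each line of descent is a Brownian path. There are infinitely many of them, however, and the fastest line moves faster than any single Brownian motion does. A modulus of continuity measures this effect.

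For one Brownian path the theory has two layers. The first consists of the exact constants in L\'evy's modulus and in the law of the iterated logarithm. The second consists of the integral tests of Chung, Erd\H{o}s and Sirao \cite{CES} and of Kolmogorov, which decide whether a given function is eventually an upper bound. For super-Brownian motion, Dawson, Iscoe and Perkins \cite{DIP} found the constant in the global modulus of the historical paths, and Dawson and Vinogradov \cite{DV} treated stable branching. Zhang and Zhou \cite{ZZ} recently gave upper bounds on the short-time propagation for general branching mechanisms. In the second layer, Dhersin and Le Gall \cite{DL} proved a Kolmogorov test at time zero for the support of super-Brownian motion with quadratic branching; see also Delmas and Dhersin \cite{DD1,DD2}. We know of no test for the global modulus, even for that process.

For $\La$-Fleming-Viot processes the lines of descent are provided by the lookdown representation of Donnelly and Kurtz \cite{DK}. Liu and Zhou used it to prove compactness of the support \cite{LZ1} and a modulus of continuity \cite{LZ2}, and they found the exact constants in \cite{LZ3}. Let $H_T(\ep)$ be the largest displacement of a line of descent over a subinterval of $[0,T]$ of length $\ep$, and let $h(\ep)=\sqrt{\ep\log(1/\ep)}$. The main theorem of \cite{LZ3} states that
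\begin{equation}\label{eq:LZ}
\limsup_{\ep\to0+}\frac{H_T(\ep)}{h(\ep)}=\sqrt{\frac{2\beta}{\beta-1}}\quad\text{a.s.}
\end{equation}
if $\La(dx)$ is comparable to $x^{1-\beta}dx$ near $0$ with $1<\beta<2$, or if $\La(\{0\})>0$ and $\beta=2$. At a fixed time the constant is $\sqrt{2/(\beta-1)}$.

This paper supplies the second layer. For the measures just mentioned, we show that a nondecreasing function $g$ satisfies $H_T(\ep)\le g(\ep)$ for all small $\ep$, almost surely, if and only if
\begin{equation}\label{eq:CES}
\int_{0+}\Big(\frac{\log(1/\ep)}{\ep}\Big)^{\frac{\beta}{\beta-1}}\big(\log(1/\ep)\big)^{d/2}\exp\Big(-\frac{g(\ep)^2}{2\ep}\Big)\frac{d\ep}{\ep}<\infty .
\end{equation}
The dimension, which does not appear in \eqref{eq:LZ}, enters at the next order. The test extends to all $\La$ satisfying a one-sided growth condition, and to the modulus over an arbitrary compact set of times. It is then natural to expect a test for every $\La$. We disprove this: outside the degenerate case in which there is no upper function, the growth condition is necessary for the existence of any integral test.

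The proofs express probabilities through a nonlinear capacity of Brownian stopping times, which comes from the log-Laplace equation of a historical superprocess \cite{DP,Iscoe}. Small-time links between $\La$-coalescents and branching processes go back to Bertoin and Le Gall \cite{BLG} and to Berestycki, Berestycki and Limic \cite{BBL2}. Under the growth condition, the capacities of the relevant events are essentially additive and can be computed up to constants. When the condition fails, the fast lines of descent come in large families which cross a boundary at many different times, and additivity is lost.

Section \ref{sec:coal} introduces the coalescent and the growth condition. Section \ref{sec:look} recalls the lookdown representation and defines the moduli. The results are stated in Section \ref{sec:main} and proved in Section \ref{sec:proofs}.

\section{$\La$-coalescent}\label{sec:coal}

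\subsection{The coalescent and its branching mechanism}
Throughout, $\La$ is a nonzero finite measure on $[0,1]$ with total mass $|\La|$ and with $\La(\{1\})=0$. In the $\La$-coalescent of Pitman \cite{Pit} and Sagitov \cite{Sag}, any given $k$ out of $n$ blocks merge at rate
$\lambda_{n,k}=\int_{[0,1]}x^{k-2}(1-x)^{n-k}\La(dx)$. Set
\[
\psi(q)=\int_{[0,1]}\frac{e^{-qx}-1+qx}{x^2}\,\La(dx),\qquad q\in\R,
\]
the integrand being $q^2/2$ at $x=0$. The function $\psi$ is convex with minimum $\psi(0)=0$. On $[0,\infty)$ it is superadditive and $\psi'(q)\le|\La|q$. The function
\[
\Phi(q)=\frac{\psi(q)}q=\int_{[0,1]}\int_0^1\frac{1-e^{-qxy}}{x}\,dy\,\La(dx),\qquad \Phi(0)=0,
\]
is strictly increasing and concave on $[0,\infty)$, and $\Phi'(0)=|\La|/2$. In particular $\Phi$ is subadditive and $\Phi(q)\le|\La|q/2$.

\subsection{Coming down from infinity}
Started from infinitely many blocks, the coalescent has finitely many blocks at positive times if $\int^\infty dq/\psi(q)<\infty$, and it stays infinite otherwise \cite{Sch,BLG}. In the first case define $v$ by
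\[
\int_{v(t)}^\infty\frac{dq}{\psi(q)}=t,\qquad t>0,
\]
so that $v'=-\psi(v)$. The number of blocks at time $t$ is asymptotic to $v(t)$ as $t\to0$ \cite{BBL1}. We shall also meet the stronger condition
\begin{equation}\label{eq:KO}
\int^\infty\frac{dq}{\sqrt{q\psi(q)}}<\infty .
\end{equation}
This is the Keller-Osserman condition, which is Sheu's compact support condition for superprocesses \cite{Sheu}.

\subsection{A condition for the main results}
\begin{condition}\label{con}
There is $r_0>1$ such that $\liminf_{q\to\infty}\Phi(r_0q)/\Phi(q)>1$.
\end{condition}

Equivalently, the lower Matuszewska index of $\psi$ at infinity exceeds one. The letters $C$ and $\kappa$ stand for positive constants that may change from line to line, and $\asymp$ means that the ratio of the two sides is bounded above and below.

\begin{lemma}\label{le:reg}
Under Condition \ref{con} there is $\alpha>0$ such that
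\begin{equation}\label{eq:reg}
\Phi(rq)\ge\kappa r^\alpha\Phi(q),\qquad q>0,\ r\ge1 .
\end{equation}
Moreover \eqref{eq:KO} holds, $\Phi(v(t))\asymp1/t$, $v(t/2)\le Cv(t)$, and $\kappa t^{-1}\le v(t)\le Ct^{-1/\alpha}$ for $t\le1$.
\end{lemma}
\begin{proof}
The ratio $\Phi(r_0q)/\Phi(q)$ is continuous, exceeds $1$, and tends to $r_0$ as $q\to0$. Its infimum therefore exceeds $1$, and iteration gives \eqref{eq:reg}, hence \eqref{eq:KO}. Using \eqref{eq:reg} and $\Phi(rq)\le r\Phi(q)$ we get $\int_q^\infty dp/\psi(p)\asymp1/\Phi(q)$, that is, $\Phi(v(t))\asymp1/t$. The remaining bounds follow from this, \eqref{eq:reg} and $\Phi(q)\le|\La|q/2$.
\end{proof}

\begin{example}\label{ex}
The hypotheses of \cite{LZ3} imply that $\psi(q)\asymp q^\beta$ at infinity for some $\beta\in(1,2]$. Then Condition \ref{con} holds and $v(t)\asymp t^{-1/(\beta-1)}$ near $0$. The condition also holds whenever $\psi$ is regularly varying with index greater than one. If $\La(dx)=(\log(1/x))^{\gamma-1}dx$ with $\gamma>2$, then $\Phi(q)\sim\gamma^{-1}(\log q)^\gamma$. In this case \eqref{eq:KO} holds but Condition \ref{con} fails.
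\end{example}

\section{$\La$-Fleming-Viot process and its lookdown representation}\label{sec:look}

\subsection{Lookdown representation}
We follow \cite{DK,BB}. One particle sits on each level $j=1,2,\dots$, and the initial positions are independent with a common law $\nu$ on $\R^d$. Between reproduction events the particle on level $j$ follows the increments of a standard Brownian motion attached to that level. These Brownian motions are independent.

A reproduction event selects a set of levels. Each pair of levels is selected at rate $\La(\{0\})$. In addition, at each atom $(t,x)$ of a Poisson measure with intensity $dt\otimes x^{-2}\La(dx)$ on $(0,\infty)\times(0,1)$, every level is selected independently with probability $x$. The particle on the lowest selected level places a child on each of the other selected levels. The remaining particles move up, keeping their order, to make room. Almost surely the empirical measures of the first $n$ positions converge for all $t$, and the limit $X(t)$ is the $\La$-Fleming-Viot process started from $\nu$. We call the reproduction events and the Brownian increments the \emph{noise}.

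\subsection{Ancestry process}
For $0\le s\le t$ let $w_{j,t}(s)$ be the position at time $s$ of the ancestor of the particle that is on level $j$ at time $t$. Put
\[
H(s,t)=\sup_{j\ge1}|w_{j,t}(t)-w_{j,t}(s)| .
\]
This is the maximal dislocation denoted by $H^t(s,t)$ in \cite{LZ3}. We use the following facts.
\begin{enumerate}[label=(L\arabic*)]
\item\label{L1} Given the reproduction events, each $w_{j,t}$ is a Brownian path, and disjoint parts of the genealogy carry independent increments. The variable $H(s,t)$ depends only on the noise in $(s,t]$. So the law of $H$ is invariant under time shifts and does not depend on $\nu$. By Kolmogorov's zero-one law, an event that is determined by the noise in every neighbourhood of a fixed time has probability $0$ or $1$.
\item\label{L2} Every particle stays on its level for a positive time.
\item\label{L3} For each $t$ the sequence $(w_{j,t})_{j\ge1}$ is exchangeable. The process of empirical measures of $w_{1,t},\dots,w_{n,t}$ has the same law as in the Moran model with $n$ particles. In that model each $J\subseteq\{1,\dots,n\}$ with $|J|\ge2$ is selected at rate $\lambda_{n,|J|}$, and a uniformly chosen member of $J$ copies its path onto the other members.
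\end{enumerate}
The first two facts follow from the construction. The third is \cite[Theorem 1.1]{DK}, with the ancestral path as the type of a particle.

For a nonempty compact set $E\subset[0,\infty)$ and for $T>0$, define the forward, backward and global moduli by
\[
H_E^+(\ep)=\sup_{s\in E}H(s,s+\ep),\qquad H_E^-(\ep)=\sup_{t\in E}H(t-\ep,t),\qquad H_T(\ep)=\sup_{\ep\le t\le T}H(t-\ep,t).
\]
For $H_E^-$ we assume that $0\notin E$ and $\ep<\min E$. When $E$ is a single point, $H_E^+$ and $H_E^-$ are the right and left local moduli.

A \emph{gauge} is a nondecreasing function $g:(0,1]\to(0,\infty)$. Only its values near $0$ matter, so we also use the word for functions, such as $h$, that are positive and nondecreasing near $0$. A gauge $g$ is an \emph{upper function} for a modulus $\cH$ if almost surely $\cH(\ep)\le g(\ep)$ for all small $\ep$. Since
\begin{equation}\label{eq:sandwich}
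H^+_{[0,T/2]}(\ep)\le H_T(\ep)\le H^+_{[0,T]}(\ep),\qquad \ep\le T/2,
\end{equation}
shift invariance shows that $H_T$ and $H^+_{[0,T]}$ have the same upper functions.

\section{Main results}\label{sec:main}

Let $K_E(r)$ be the largest number of points of $E$ with mutual distances at least $r$. Write
\[
\ell=\ell(\ep)=\log(1/\ep),\qquad\tau=\tau(\ep)=\ep/\ell(\ep),
\]
and for a gauge $g$ set
\[
I_E(g)=\int_{0+}K_E(\tau)\,v(\tau)\,\ell^{d/2}\exp\Big(-\frac{g(\ep)^2}{2\ep}\Big)\frac{d\ep}{\ep}.
\]
All results hold for every $d\ge1$ and every initial law $\nu$, unless $\nu$ is specified.

\begin{theorem}\label{th:test}
Assume Condition \ref{con}. Let $\cH$ be $H_E^+$ or $H_E^-$, or let $\cH=H_T$ and $E=[0,T]$. For every gauge $g$,
\[
\PP\big(\cH(\ep)\le g(\ep)\text{ for all small }\ep\big)=
\begin{cases}1&\text{if }I_E(g)<\infty,\\ 0&\text{if }I_E(g)=\infty.\end{cases}
\]
\end{theorem}

Say that a modulus \emph{admits an integral test} if there is a Borel function $F:(0,1]\times(0,\infty)\to[0,\infty]$ such that its upper functions are exactly the gauges $g$ with $\int_{0+}F(\ep,g(\ep))\,d\ep<\infty$. The function $F$ may depend on $\La$, $d$ and the modulus in any way.

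\begin{theorem}\label{th:converse}
Let $\La$ be arbitrary, and let $\cH$ be $H_T$ or $H_E^+$. Suppose that $\cH$ has at least one upper function. Then $\cH$ admits an integral test if and only if Condition \ref{con} holds.
\end{theorem}

\begin{remark}
The proof shows that upper functions exist under \eqref{eq:KO}. So the last measures in Example \ref{ex} have upper functions but no test. Theorem \ref{th:converse} concerns the class of all gauges, and it does not exclude a test for a narrower class, such as the concave gauges. We do not decide whether $H_E^-$ admits a test for general $E$ when Condition \ref{con} fails.
\end{remark}

The next result gives the exact range of the second-order oscillation of the global modulus.

\begin{theorem}\label{th:second}
Assume Condition \ref{con}, and let $\Theta(\ep)=\log\big(\tau^{-1}v(\tau)\ell^{d/2-1}\big)$. Almost surely,
\[
\liminf_{\ep\to0+}\frac{H_T(\ep)^2/(2\ep)-\Theta(\ep)}{\log\ell}=0
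\qquad\text{and}\qquad
\limsup_{\ep\to0+}\frac{H_T(\ep)^2/(2\ep)-\Theta(\ep)}{\log\ell}=2 .
\]
\end{theorem}

For the measures considered in \cite{LZ3} these results take the following form.

\begin{corollary}\label{co:beta}
Suppose that $\psi(q)\asymp q^\beta$ at infinity with $\beta\in(1,2]$, and put $b=1/(\beta-1)$.
\begin{enumerate}
\item A gauge $g$ is an upper function for $H_T$ if and only if \eqref{eq:CES} holds. Almost surely, the ratio
\[
\frac{H_T(\ep)^2/(2\ep)-(b+1)\log(1/\ep)}{\log\log(1/\ep)}
\]
has lower limit $b+d/2$ and upper limit $b+d/2+2$ as $\ep\to0+$.
\item A gauge $g$ is an upper function for the left or the right local modulus if and only if
$\int_{0+}\ep^{-b-1}\ell^{\,b+d/2}e^{-g(\ep)^2/2\ep}d\ep<\infty$. Thus $\sqrt{2\ep(b\ell+\gamma\log\ell)}$ is an upper function if and only if $\gamma>b+d/2+1$.
\item If $\overline{\dim}\,E$ denotes the upper Minkowski dimension of $E$, then almost surely
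\[
\limsup_{\ep\to0+}H_E^\pm(\ep)/h(\ep)=\sqrt{2(b+\overline{\dim}\,E)} .
\]
\end{enumerate}
\end{corollary}

Part (I) implies \eqref{eq:LZ}, with a limit in place of the upper limit. Part (III) contains the global and local constants of \cite{LZ3} as the cases of dimension one and zero. The appearance of $K_E$ in an integral test has a precedent in the quasi-sure tests of Khoshnevisan, Levin and M\'endez-Hern\'andez \cite{KLM}.

Finally, let $\rho(t)$ be the radius of the smallest closed ball centred at $0$ that carries $X(t)$. The following is the Fleming-Viot counterpart of the test of Dhersin and Le Gall \cite{DL}.

\begin{corollary}\label{co:support}
Assume Condition \ref{con} and $X(0)=\delta_0$. The probability that $\rho(t)\le g(t)$ for all small $t$ is $1$ if $I_{\{0\}}(g)<\infty$, and it is $0$ otherwise.
\end{corollary}

\section{Estimates, proofs and applications}\label{sec:proofs}

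We first introduce the capacity and relate it to the ancestry process. These two steps are valid for every $\La$. We then estimate capacities under Condition \ref{con} and deduce Theorems \ref{th:test} and \ref{th:second} and the corollaries. Theorem \ref{th:converse} is proved last.

\subsection{A capacity for Brownian stopping times}
Let $B$ be the coordinate process of standard Brownian motion in $\R^d$, with law $\bP$ and augmented filtration $(\cB_t)$. Let $\zeta$ be a stopping time. A bounded nonnegative c\`adl\`ag adapted process $S$ is a \emph{subsolution on $[0,\zeta]$} if
\[
S_{t\wedge\zeta}-\int_0^{t\wedge\zeta}\psi(S_r)\,dr
\]
is a submartingale. \emph{Supersolutions} and \emph{solutions} are defined likewise. A sum of supersolutions is a supersolution, because $\psi$ is superadditive. If $S$ is a subsolution, so is $\theta S$ for $0\le\theta\le1$. By Tanaka's formula, the maximum of two continuous subsolutions is a subsolution.

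Let $S$ be a subsolution and $S'$ a supersolution on $[0,\zeta]$, with $S_t\to0$ on $\{\zeta=\infty\}$. Write $\psi(S)-\psi(S')=a(S-S')$ with $a$ bounded and nonnegative. Then $\exp(-\int_0^ta_r\,dr)(S_t-S'_t)$ is a submartingale up to $\zeta$, so
\begin{equation}\label{eq:comp}
S_0-S_0'\le\bE\big[(S_\zeta-S'_\zeta)^+;\zeta<\infty\big].
\end{equation}

Given a stopping time $\sigma$ and $k,T>0$, let $Y=Y^{k,T}$ be the unique bounded nonnegative continuous process with $Y_t=0$ for $t\ge T$ and
\begin{equation}\label{eq:Y}
Y_t=\bE\Big[\int_t^T\big(k\one_{\{\sigma<r\}}-\psi(Y_r)\big)dr\,\Big|\,\cB_t\Big],\qquad t\le T .
\end{equation}
It is obtained by Picard iteration with $\psi$ truncated outside $[0,kT]$. The linearization used for \eqref{eq:comp} shows that $0\le Y\le kT$ and that $Y^{k,T}$ increases with $k$ and $T$. Equation \eqref{eq:Y} is the log-Laplace equation for a weighted occupation time of the historical $\psi$-superprocess \cite{DP,Iscoe}, but we shall not need that process. Define
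\[
\bar Y_t=\sup_{k,T}Y^{k,T}_t\in[0,\infty],\qquad\Cp(\sigma)=\bar Y_0 .
\]

\begin{lemma}\label{le:cap}
Let $\sigma,\zeta,\sigma_1,\sigma_2,\dots$ be stopping times, and let $\bar Y$ correspond to $\sigma$.
\begin{enumerate}[label=(\alph*)]
\item\label{ca} $\bar Y_t=\infty$ for $t\ge\sigma$. On $\{\zeta\le\sigma,\ \zeta<\infty\}$, $\bar Y_\zeta$ is the capacity of $\sigma-\zeta$, regarded as a stopping time of $B_{\zeta+\cdot}-B_\zeta$ with the past frozen.
\item\label{cb} Let $S$ be a subsolution on $[0,\zeta]$ with $S_t\to0$ on $\{\zeta=\infty\}$ and $S_\zeta\le\bar Y_\zeta$ on $\{\zeta<\infty\}$. Then $\Cp(\sigma)\ge S_0$. The last hypothesis is automatic when $\zeta=\sigma$.
\item\label{cc} If on $\{\sigma<\infty\}$ there is always a $j$ with $\sigma_j\le\sigma$, then $\Cp(\sigma)\le\sum_j\Cp(\sigma_j)$.
\item\label{cd} If $\sigma$ takes values in $[0,T)\cup\{\infty\}$, then $\Cp(\sigma)=\lim_kY_0^{k,T}$.
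\item\label{ce} If $\zeta\le\sigma$ and $n\ge0$, then $\Cp(\sigma)\le n+\bE[e^{-\Phi(n)\zeta}\bar Y_\zeta;\zeta<\infty]$.
\item\label{cf} For $M>0$, $\Cp(\sigma)\ge M\,\bE[e^{-\Phi(M)\zeta};\zeta<\infty,\ \bar Y_\zeta\ge M]$.
\end{enumerate}
\end{lemma}
\begin{proof}
The process $Y^{k,T}$ is a supersolution at all times and a solution on $[0,\sigma]$. For $\sigma\le t<T$ it equals $y(T-t)$, where $y'=k-\psi(y)$ and $y(0)=0$, and this tends to infinity with $k$. Together with the strong Markov property and uniqueness in \eqref{eq:Y}, this gives \ref{ca}.

For \ref{cb}, apply \eqref{eq:comp} with $S'=Y^{k,k}$ and let $k\to\infty$. For \ref{cc} and \ref{cd}, apply \eqref{eq:comp} on $[0,\sigma]$ with $S=Y^{k',T'}$. Take for $S'$ the sum of the processes $Y^{k,k}$ of $\sigma_1,\dots,\sigma_k$ in the first case, and $Y^{k,T}$ in the second. In both cases $S'_\sigma\to\infty$ on $\{\sigma<\infty\}$.

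Since $\psi(y)\ge\Phi(n)(y-n)$ for all $y\ge0$, the process $e^{-\Phi(n)t}(Y^{k,T}_t-n)$ is a submartingale up to $\sigma$. This gives \ref{ce}. For \ref{cf}, apply \ref{cb} to
$S_t=M\,\bE[e^{-\Phi(M)(\zeta-t)}\one_{\{\zeta<\infty,\,\bar Y_\zeta\ge M\}}\mid\cB_t]$. This process is bounded by $M$ on $[0,\zeta]$ and has drift $\Phi(M)S\ge\psi(S)$.
\end{proof}

Let $\Psi(q)=\int_0^q\psi$. Since $\Phi$ is increasing and concave, $q\psi(q)/3\le\Psi(q)\le q\psi(q)/2$. Let $W$ be a maximal positive solution of $W'=-2\sqrt{\Psi(W)}$, so that $W''=2\psi(W)$. Under \eqref{eq:KO} we normalize $W$ to be defined on $(0,\infty)$, with $W(0+)=\infty$. Otherwise $W$ is defined on $\R$ and $W(-\infty)=\infty$.

\begin{lemma}\label{le:KO}
Assume \eqref{eq:KO}. If $\sigma\ge r$, then $\Cp(\sigma)\le v(r)$. If $\sigma\ge\inf\{t:|B_t|\ge a\}$, then $\Cp(\sigma)\le2d\,W(a/\sqrt d)$. Under Condition \ref{con} the last bound is at most $Cv(a^2)$.
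\end{lemma}
\begin{proof}
Use \eqref{eq:comp} to compare $Y^{k,T}$ with $v(r-t)$, respectively with $\sum_{i,\pm}W(a/\sqrt d\pm B^i_t)$. These are supersolutions when stopped on reaching the value $kT$, and they reach it before $\sigma$. Under Condition \ref{con}, \eqref{eq:reg} gives
\[
z=\int_{W(z)}^\infty\frac{dq}{2\sqrt{\Psi(q)}}\le \frac{C}{\sqrt{\Phi(W(z))}} .
\]
Hence $\Phi(W(z))\le C\Phi(v(z^2))$, and $W(z)\le Cv(z^2)$ by \eqref{eq:reg} again.
\end{proof}

\subsection{From capacities to the ancestry process}
Let $\Gamma$ be a set of pairs $(s,t)$ with $0\le s<t$, and let $g$ be a real function. For a continuous path $w$ set
\[
\sigma(w)=\inf\{t:\ |w(t)-w(s)|>g(t-s)\text{ for some $s$ with }(s,t)\in\Gamma\},
\]
and write $\Cp(\Gamma,g)=\Cp(\sigma)$. The set $\{\sigma<t\}$ is open and depends only on the path up to time $t$. Let $\cE(\Gamma,g)$ be the event that $H(s,t)>g(t-s)$ for some $(s,t)\in\Gamma$.

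\begin{proposition}\label{pr:transfer}
If $t<T$ for all $(s,t)\in\Gamma$, then
\[
e^{-|\La|T}\big(1-e^{-\Cp(\Gamma,g)}\big)\le\PP\big(\cE(\Gamma,g)\big)\le e^{|\La|T}\big(1-e^{-\Cp(\Gamma,g)}\big).
\]
\end{proposition}
\begin{proof}
Let $Y=Y^{k,T}$ and $f_t=k\one_{\{\sigma<t\}}$. By martingale representation, $dY=(\psi(Y)-f)dt+Z\cdot dB$ with $\bE\int_0^T|Z_t|^2dt<\infty$. Regard $Y$, $f$ and $Z$ as non-anticipating functionals of the path. In the Moran model of \ref{L3}, let $Y^i_t,f^i_t,Z^i_t$ be their values on the path of particle $i$, translated so that it starts at $0$. This path is Brownian. Put
\[
m_t=\frac1n\sum_iY^i_t,\qquad U_t=\exp\Big(-m_t-\int_0^t\frac1n\sum_if^i_r\,dr\Big).
\]
By It\^o's formula, the motion contributes to the drift of $U$ the term
\[
U_t\Big(-\frac1n\sum_i\psi(Y_t^i)+\frac1{2n^2}\sum_i|Z^i_t|^2\Big).
\]
The expected time integral of the last sum, with its factor, is $O(1/n)$.

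Reproduction contributes $U_tG_n(Y^1_t,\dots,Y^n_t)$, where, with $\chi(z)=e^{-z}-1+z$,
\[
G_n(y)=\sum_{|J|\ge2}\frac{\lambda_{n,|J|}}{|J|}\sum_{i\in J}\chi\Big(\frac1n\sum_{j\in J}(y_i-y_j)\Big).
\]
The linear term of $\chi$ may be included here because it sums to zero over $i\in J$. We claim that, with $m=n^{-1}\sum_iy_i$ and uniformly in $y\in[0,kT]^n$,
\begin{equation}\label{eq:Gn}
G_n(y)=\frac1n\sum_i\psi(y_i-m)+o(1).
\end{equation}
The atom of $\La$ at $0$ contributes $\La(\{0\})(2n)^{-1}\sum_i(y_i-m)^2+O(1/n)$. A point $x>0$ contributes $x^{-2}$ times an expectation in which $J$ contains each index independently with probability $x$ and $i$ is uniform in $J$. The term $\chi(\cdot)$ is at most $C|J|(|J|-1)/n^2$, so this contribution is bounded uniformly in $n$ and $x$. By the law of large numbers it differs from $x^{-2}n^{-1}\sum_i\chi(x(y_i-m))$ by $o(1)$, uniformly in $y$. Dominated convergence gives \eqref{eq:Gn}.

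For $y,m\ge0$, convexity and the bound $\psi'(y)\le|\La|y$ give
\[
-|\La|my\le\psi(y-m)-\psi(y)\le\psi(-m)\le|\La|(e^m-1).
\]
Since $m^2\le e^m-1$, the average of $\psi(Y^i_t-m_t)-\psi(Y^i_t)$ over $i$ has absolute value at most $|\La|(e^{m_t}-1)$. Also $U_t(e^{m_t}-1)\le1-U_t$. Therefore $u_n(t)=1-\EE U_t$ satisfies
\[
|u_n'(t)|\le|\La|u_n(t)+\delta_n(t),\qquad\int_0^T\delta_n(t)\,dt\to0,\qquad u_n(0)=1-e^{-Y_0}.
\]

Let $\xi_t$ be the limiting fraction of levels $j$ with $\sigma(w_{j,t})<t$. By \ref{L3} and de Finetti's theorem, $u_n(T)\to1-\EE\exp(-k\int_0^T\xi_tdt)$. By Gronwall's inequality this limit lies between $e^{-|\La|T}(1-e^{-Y_0})$ and $e^{|\La|T}(1-e^{-Y_0})$.

For each $t$, almost surely, $\xi_t>0$ if and only if $\sigma(w_{j,t})<t$ for some $j$. By \ref{L2} and Fubini's theorem, $\{\int_0^T\xi_tdt>0\}=\cE(\Gamma,g)$ almost surely. Let $k\to\infty$ and use Lemma \ref{le:cap}\ref{cd}.
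\end{proof}

\subsection{Upper and lower bounds for capacities}
In this subsection and the next two, Condition \ref{con} is in force. Fix $T>1$ and $A>1$. Constants may depend on $\La$, $d$, $T$ and $A$. Put
\[
\tau_k=2^{-k}/k,\qquad p(\ep,r)=\bP(|B_\ep|>r).
\]
Recall that $\bP(|B_1|>x)\asymp x^{d-2}e^{-x^2/2}$ for $x\ge1/2$. If $k$ is large, $\ep\in[2^{-k},2^{1-k}]$ and $h(\ep)\le r\le Ah(\ep)$, then
\begin{equation}\label{eq:tail}
k/2\le r^2/\ep\le A^2k,\qquad p(\ep,r)\asymp k^{d/2-1}e^{-r^2/2\ep}.
\end{equation}
Changing $\ep$ by $O(\tau_k)$, or $r$ by $O(\sqrt{\tau_k})$, changes $r^2/\ep$ by $O(1)$ only.

The upper bound combines a blow-up estimate with a Brownian exit probability, as in the propagation estimates of \cite{DV,ZZ}.

\begin{lemma}\label{le:upper}
Let $k,\ep,r$ be as in \eqref{eq:tail}, let $s\ge0$ and $t=s+\ep$. Let $\Gamma$ consist of the pairs $(s',t')$ with $s'\ge0$, $|s'-s|\le2\tau_k$ and $|t'-t|\le2\tau_k$. Then
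$\Cp(\Gamma,r)\le Cv(\tau_k)p(\ep,r)$.
\end{lemma}
\begin{proof}
Let $D_u=\max_{s'}|B_u-B_{s'}|$, with $s'$ ranging as in $\Gamma$. Let $\zeta$ be the first $u\in[t-3\tau_k,t+2\tau_k]$ with $D_u\ge r-\sqrt{\tau_k}$, and let $\zeta=\infty$ if there is none. Then $\zeta\le\sigma$.

If $\zeta=t-3\tau_k$, then $\sigma-\zeta\ge\tau_k$. If $\zeta$ is larger and finite, then $D_\zeta=r-\sqrt{\tau_k}$, so $B$ must move a distance $\sqrt{\tau_k}$ between $\zeta$ and $\sigma$. In both cases $\bar Y_\zeta\le Cv(\tau_k)$, by Lemmas \ref{le:cap}\ref{ca} and \ref{le:KO}. Lemma \ref{le:cap}\ref{ce} with $n=0$ gives $\Cp(\Gamma,r)\le Cv(\tau_k)\bP(\zeta<\infty)$. Applying L\'evy's maximal inequality at each end of the interval, we get
\[
\bP(\zeta<\infty)\le4p(\ep+4\tau_k,\,r-\sqrt{\tau_k})\le Cp(\ep,r).\qedhere
\]
\end{proof}

For the lower bound we need two Gaussian estimates. Let $G,G'$ be jointly Gaussian standard vectors in $\R^d$ with cross-covariance $\varrho\,\mathrm{Id}$, where $0\le\varrho\le1$. For $x,x'\ge1$ put $p=\bP(|G|>x)$, $p'=\bP(|G'|>x')$ and $p^*=\bP(|G|>x,|G'|>x')$. Then
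\begin{align}
p^*&\le C(p+p')\exp\big(-\kappa(1-\varrho)(x\wedge x')^2\big),\label{eq:G1}\\
p^*&\le Cpp'\exp\big(\varrho(x^2+x'^2)/2\big)\qquad\text{if }\varrho\le1/2.\label{eq:G2}
\end{align}
To prove \eqref{eq:G1} we may take $x=x'$. Write $G'=\varrho G+\sqrt{1-\varrho^2}\,G''$ with $G''$ independent of $G$. If both norms exceed $x$, then either $|G|>x(1+(1-\varrho)/2)$, or $|G|>x$ and $|G''|\ge x\sqrt{(1-\varrho)/8}$. Each case has probability at most $Cpe^{-\kappa(1-\varrho)x^2}$. For \eqref{eq:G2}, note that the joint density at $(y,y')$ is at most $C\exp(-(|y|^2+|y'|^2)/(2+2\varrho))$.

\begin{lemma}\label{le:lower}
There are $k_0$ and $\kappa>0$ with the following property. Let $\Gamma$ be a finite set of pairs $(s_i,t_i)$ in $[0,T]$. Suppose that each pair has an integer scale $k_i\ge k_0$ with $\ep_i=t_i-s_i\in[2^{-k_i},2^{1-k_i}]$, that distinct scales differ by at least $k_0$, and that distinct pairs of the same scale $k$ satisfy
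\[
d_{ij}:=|s_i-s_j|+|t_i-t_j|\ge\tau_k .
\]
If $h(\ep_i)\le g(\ep_i)\le Ah(\ep_i)$ for all $i$, then
\[
\Cp(\Gamma,g)\ge\kappa\min\Big(1,\sum_iv(\tau_{k_i})\,p(\ep_i,g(\ep_i))\Big).
\]
\end{lemma}
\begin{proof}
Let $A_i=\{|B_{t_i}-B_{s_i}|>g(\ep_i)\}$ and $p_i=\bP(A_i)$. Let $m$ be the minimum in the statement. Choose $\theta\le1$ so that the weights $n_i=\theta v(\tau_{k_i})$ satisfy $\sum_in_ip_i=m$. Put
\[
M_u=\sum_{t_i>u}n_i\bP(A_i\mid\cB_u),\qquad
S_u=\sum_{t_i\ge u}n_i\bE\Big[\one_{A_i}\exp\Big(-\int_u^{t_i}\Phi(M_r)dr\Big)\Big|\,\cB_u\Big].
\]
The terms that leave the sum $S$ before $\sigma$ are zero when they leave. So on $[0,\sigma]$ the process $S$ is continuous and has drift $\Phi(M)S\ge\psi(S)$. Lemma \ref{le:cap}\ref{cb} and Jensen's inequality give
\[
\Cp(\Gamma,g)\ge S_0\ge me^{-J/m},\qquad J=\sum_in_i\int_0^{t_i}\bE[\one_{A_i}\Phi(M_u)]\,du .
\]
It remains to show that $J\le Cm$.

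For $u<t_i\wedge t_j$, the quantity $p_{ij}(u)=\bE[\one_{A_i}\bP(A_j\mid\cB_u)]$ is the probability that two Brownian paths, which coincide until $u$ and are independent afterwards, belong to $A_i$ and $A_j$ respectively. It equals $p^*$ with
\[
x=\frac{g(\ep_i)}{\sqrt{\ep_i}},\qquad x'=\frac{g(\ep_j)}{\sqrt{\ep_j}},\qquad\varrho=\frac{(u-s_i\vee s_j)^+}{\sqrt{\ep_i\ep_j}}.
\]
Let $M^i_u$ be the part of the sum $M_u$ that comes from the indices $j$ with $k_j=k_i$ and $u>s_i\vee s_j$. Then $\Phi(M_u)\le\Phi(M^i_u)+|\La|(M_u-M^i_u)$, which splits our bound for $J$ into two parts.

Consider first the part containing $M_u-M^i_u$. When $\varrho=0$ we have $p_{ij}(u)=p_ip_j$. In the remaining terms the scales differ, say $k_j\ge k_i+k_0$, and $u$ lies in an interval of length at most $2^{1-k_j}$. Also $\varrho\le2^{(1-k_0)/2}$. If $k_0$ is large, then \eqref{eq:G2} and \eqref{eq:tail} give $p_{ij}(u)\le C2^{k_j}p_ip_j$. So this part is at most $C\sum_{i,j}n_in_jp_ip_j=Cm^2\le Cm$.

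For the other part, fix a scale $k$ and let $m_k=\sum_{k_i=k}n_ip_i$. Let $u=t_i-r$, and let $j$ contribute to $M^i_u$. With $o=u-s_i\vee s_j$,
\[
1-\varrho^2=1-\frac{o^2}{\ep_i\ep_j}\ge\frac{(\ep_i-o)+(\ep_j-o)}{2^{2-k}}
=\frac{|s_i-s_j|+(t_i-u)+(t_j-u)}{2^{2-k}}\ge\frac{r+d_{ij}}{2^{3-k}} .
\]
By \eqref{eq:G1} and \eqref{eq:tail}, $p_{ij}(u)\le C(p_i+p_j)e^{-\kappa(r+d_{ij})/\tau_k}$. The separation hypothesis gives $\sum_{k_j=k}e^{-\kappa d_{ij}/\tau_k}\le C$. Hence, with $M^i_u=0$ for $u<0$,
\[
\sum_{k_i=k}n_i\bE[\one_{A_i}M^i_{t_i-r}]\le Cm_kv(\tau_k)e^{-\kappa r/\tau_k}.
\]
By concavity of $\Phi$, \eqref{eq:reg} and Lemma \ref{le:reg}, scale $k$ contributes at most
\[
m_k\int_0^\infty\Phi\big(Cv(\tau_k)e^{-\kappa r/\tau_k}\big)dr\le Cm_k\tau_k\Phi(v(\tau_k))\le Cm_k .
\]
Summing over $k$ completes the proof.
\end{proof}

\subsection{Proof of Theorem \ref{th:test}}
By \eqref{eq:sandwich} it is enough to treat $H_E^\pm$. Fix $T$ with $E\subset[0,T-1]$. By Lemma \ref{le:reg} we can fix $A$ with $I_{[0,T]}(Ah)<\infty$.

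\emph{Step 1: discretization.} Assume for now that $h\le g\le Ah$ near $0$. Let $\ep_{k,j}=2^{-k}+j\tau_k$ for $0\le j\le k$, and let $p_{k,j}=p(\ep_{k,j},g(\ep_{k,j}))$. For $\ep\in[\ep_{k,j},\ep_{k,j+1}]$, monotonicity of $g$ and \eqref{eq:tail} give
\[
\kappa\,p_{k,j+1}\le k^{d/2-1}e^{-g(\ep)^2/2\ep}\le Cp_{k,j}.
\]
The integral of $d\ep/\ep$ over this interval is of order $1/k$. Both $K_E$ and $v$ change by a bounded factor when their argument is halved, and $\ep_{k,0}=\ep_{k+1,k+1}$. Therefore $I_E(g)<\infty$ if and only if
\begin{equation}\label{eq:series}
\sum_kK_E(\tau_k)\,v(\tau_k)\sum_{j=0}^{k-1}p_{k,j}<\infty .
\end{equation}
Let $E_k\subseteq E$ consist of $K_E(\tau_k)$ points with mutual distances at least $\tau_k$. Every point of $E$ is within $\tau_k$ of $E_k$. To $e\in E_k$ and $0\le j<k$ attach the pair $(e,e+\ep_{k,j})$ in the forward case, and the pair $(e-\ep_{k,j},e)$ in the backward case.

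\emph{Step 2: convergence.} Suppose that $H^\pm_E(\ep)>g(\ep)$ for some $\ep\in[\ep_{k,j},\ep_{k,j+1}]$. Then the event $\cE(\Gamma,g(\ep_{k,j}))$ occurs, where $\Gamma$ is the set of Lemma \ref{le:upper} around one of these pairs. If \eqref{eq:series} holds, then Lemma \ref{le:upper}, Proposition \ref{pr:transfer} and the Borel-Cantelli lemma show that $g$ is an upper function. In particular $Ah$ is one.

\emph{Step 3: divergence.} If the series \eqref{eq:series} diverges, it diverges along some residue class of $k$ modulo $k_0$. Beyond any given scale we can then select finitely many of our pairs so that Lemma \ref{le:lower} applies and the sum appearing there is at least $1$. Let $G(E)$ be the event that $H_E^\pm(\ep)>g(\ep)$ for arbitrarily small $\ep$. Proposition \ref{pr:transfer} gives $\PP(G(E))\ge\kappa$, where $\kappa$ does not depend on $E\subset[0,T-1]$.

We have $K_{E'\cup E''}\le K_{E'}+K_{E''}$. So repeated bisection gives compact sets $E\supseteq E^1\supseteq E^2\supseteq\cdots$ that shrink to a point and satisfy $I_{E^m}(g)=\infty$. The events $G(E^m)$ decrease. Their intersection has probability at least $\kappa$ and is determined by the noise in every neighbourhood of that point. By \ref{L1} it has probability one. Hence $\PP(G(E))=1$.

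\emph{Step 4: general gauges.} Suppose that $g(\ep_0)\le h(\ep_0)$. On $[\ep_0-\tau(\ep_0),\ep_0]$ we then have $(g\vee h)^2/2\ep\le\ell/2+C$ and $v(\tau)\ge\kappa/\ep$. So this interval contributes at least $\kappa\ep_0^{-1/2}/\ell(\ep_0)$ to $I_E(g\vee h)$. It follows that either $g>h$ near $0$, or $I_E(g)=I_E(g\vee h)=\infty$.

If $I_E(g)<\infty$, apply Step 2 to $g\wedge Ah$. If $I_E(g)=\infty$, then $I_E(g\vee h)=\infty$, and we apply Step 3 to $(g\vee h)\wedge Ah$. Since $Ah$ is an upper function, almost surely $g\vee h$ is exceeded at arbitrarily small $\ep$, and hence so is $g$. \qed

\subsection{Proofs of Theorem \ref{th:second} and the corollaries}
\begin{proof}[Proof of Theorem \ref{th:second}]
For $\gamma\in\R$ let $g_\gamma(\ep)=\sqrt{2\ep(\Theta(\ep)+\gamma\log\ell)}$. By Lemma \ref{le:reg}, $\ell\le\Theta\le C\ell$ near $0$. Also $\ep\Theta'(\ep)$ is bounded, because $-tv'(t)/v(t)=t\Phi(v(t))$. So $g_\gamma$ is a gauge, and it lies between $h$ and $Ah$ if $A$ is large. The integrand of $I_{[0,T]}(g_\gamma)$ is of order $\ell^{1-\gamma}/\ep$. By Theorem \ref{th:test} the upper limit equals $2$.

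For $\ep\in[2^{-k},2^{1-k}]$, \eqref{eq:tail} gives
\begin{equation}\label{eq:count}
\tau_k^{-1}v(\tau_k)\,p(\ep,g_\gamma(\ep))\asymp k^{-\gamma}.
\end{equation}
Let $\gamma>0$. By Lemma \ref{le:upper} and Proposition \ref{pr:transfer}, $\PP(H_T(2^{-k})>g_\gamma(2^{-k}))\le Ck^{-\gamma}\to0$. So the lower limit is at most $0$.

For the reverse bound, fix $\ep=\ep_{k,j}$ with $j<k$. Consider the pairs $(i\tau_k,i\tau_k+\ep)$ with $1\le i\le k$. They lie in the block $[0,3\cdot2^{-k}]$. By Lemma \ref{le:lower}, Proposition \ref{pr:transfer} and \eqref{eq:count}, with probability at least $\kappa k^\gamma2^{-k}$ some line of descent moves more than $g_{-\gamma}(\ep)$ over one of these pairs. Take the largest such $i$, and then the lowest level. The event that a given $i$ and a given level are chosen depends only on the noise after time $i\tau_k$. So, by \ref{L1}, with conditional probability at least $\kappa$ the chosen line stays within $\sqrt{\tau_k}$ of its position at time $i\tau_k$ throughout $[(i-1)\tau_k,i\tau_k]$. In that case, for large $k$,
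\[
H_T(\ep')\ge g_{-\gamma}(\ep)-\sqrt{\tau_k}\ge g_{-2\gamma}(\ep')\qquad\text{for all }\ep'\in[\ep,\ep+\tau_k].
\]
The interval $[0,T]$ contains at least $\kappa2^k$ disjoint translates of the block, and they give independent trials. So the last display fails with probability at most $\exp(-\kappa k^\gamma)$. This is summable over $j$ and $k$. Hence the lower limit is at least $-2\gamma$, for every $\gamma>0$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{co:beta}]
Here $v(\tau)\asymp(\ell/\ep)^b$ and $K_{[0,T]}(\tau)\asymp\ell/\ep$, so that
$\Theta=(b+1)\ell+(b+d/2)\log\ell+O(1)$. Parts (I) and (II) follow by substitution. For (III), the integrand of $I_E(ah)$ is $K_E(\tau)\ep^{a^2/2-b-1+o(1)}$. The integral converges if $a^2/2>b+\overline{\dim}\,E$. If $a^2/2<b+\overline{\dim}\,E$, then the integrals over $[\ep/2,\ep]$ are unbounded as $\ep\to0$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{co:support}]
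Since $X(t)$ is the limit of the empirical measures, $\rho(t)\le H(0,t)$ for all $t$. By de Finetti's theorem, equality holds almost surely at each fixed $t$. For $E=\{0\}$, Step 3 above produces exceedances at the deterministic times $\ep_{k,j}$ with positive probability, and hence with probability one by \ref{L1}. So both halves of Theorem \ref{th:test} carry over to $\rho$.
\end{proof}

\subsection{Linear and staircase boundaries}
We now drop Condition \ref{con} and prepare the proof of Theorem \ref{th:converse}. The idea is as follows. A staircase that touches a line only once in every $L$ natural time units should, according to any integral test, be about $L$ times less likely to be crossed than the line. We show that when Condition \ref{con} fails, it is crossed with a comparable probability.

Assume \eqref{eq:KO} in this subsection, and fix $E$. Constants may depend on $\La$, $d$ and $E$. For a nondecreasing function $g$ on $(0,\infty)$ let
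\[
\Cp_E(g)=\Cp\big(\{(s,t):s\in E,\ t>s\},\,g\big).
\]
For a slope $c\ge1$ and $a\in\R$, let $a+c\,\cdot$ denote the line $t\mapsto a+ct$, and put
\[
V_c(a)=\Cp_{\{0\}}(a+c\,\cdot),\qquad N_c=K_E(c^{-2})\le Cc^2 .
\]
The function $V_c$ is nonincreasing. It is infinite for $a\le0$, and $V_c(a)\le2dW(a/\sqrt d)$ for $a>0$ by Lemma \ref{le:KO}.

\begin{lemma}\label{le:line}
For $x\ge0$ we have $V_c(a+x/c)\le2d\,e^{-2x/d}V_c(a)$. Moreover $V_c(a+1/c)\ge\kappa\,(V_c(a)\wedge1)$.
\end{lemma}
\begin{proof}
Let $\bar Y$ correspond to the line $a+c\,\cdot$. We claim that
\begin{equation}\label{eq:two}
\frac1{2d}V_c\Big(a+ct-\frac{|B_t|}{\sqrt d}\Big)\le\bar Y_t\le V_c(a+ct-|B_t|),
\end{equation}
where the upper bound is asserted for $t\le\sigma$. The upper bound follows from Lemma \ref{le:cap}\ref{ca} and the triangle inequality. For the lower bound, note that for any $z\in\R^d$ and $r\ge0$, one of the $2d$ signed coordinate vectors $e$ satisfies $|z+re|\ge|z|+r/\sqrt d$. Now use Lemma \ref{le:cap}\ref{cc} and rotation invariance.

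For the first assertion, consider the line $a+x/c+c\,\cdot$ with $a>0$, and let $\zeta$ be the first time at which $|B_t|=x/c+ct$. Looking at each coordinate gives $\bP(\zeta<\infty)\le2de^{-2x/d}$. Apply Lemma \ref{le:cap}\ref{ce} with $n=0$, and \eqref{eq:two}.

For the second, consider the line $a+1/c+c\,\cdot$, and let $\zeta=c^{-2}$ and $M=(V_c(a)\wedge1)/2d$. By \eqref{eq:two}, $\bar Y_\zeta\ge M$ when $|B_\zeta|\ge2\sqrt d/c$. The probability of this event does not depend on $c$. Apply Lemma \ref{le:cap}\ref{cf}.
\end{proof}

\begin{lemma}\label{le:set}
\begin{enumerate}
\item $\Cp_E(a+c\,\cdot)\le CN_cV_c(a-3/c)$.
\item For every $\eta\in(0,1)$ there is $\eta'>0$, not depending on $a$, $c$ or $g$, with the following property. If $g\ge a+c\,\cdot$, $N_cV_c(a)\le1$ and $N_c\Cp_{\{0\}}(g)\ge\eta$, then $\Cp_E(g)\ge\eta'$.
\end{enumerate}
\end{lemma}
\begin{proof}
(I) Cover $E$ by $N_c$ subintervals of $[0,\infty)$ of length $2c^{-2}$. In such an interval $J$, let $\zeta_0$ be the left endpoint, and let $\zeta_{j+1}$ be the first time after $\zeta_j$ at which $|B_t-B_{\zeta_j}|=1/c$. By scaling, $\sum_j\bP(\zeta_j\in J)\le C$. If $s\in J\cap[\zeta_j,\zeta_{j+1})$ and $|B_t-B_s|>a+c(t-s)$, then
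\[
|B_t-B_{\zeta_j}|>a-3/c+c(t-\zeta_j).
\]
The first time at which this occurs, taken to be $\infty$ if $\zeta_j\notin J$, has capacity at most $\bP(\zeta_j\in J)V_c(a-3/c)$, by Lemma \ref{le:cap}\ref{ca} and \ref{ce}. Sum these bounds using Lemma \ref{le:cap}\ref{cc}.

(II) Let $\delta=\eta/(2N_c)$. Consider the stopping time that defines $\Cp_{\{0\}}(g)$. A suitable multiple $S=\theta Y^{k,T}$ with $\theta\le1$ is a continuous subsolution up to that time, with $S_0=\delta$. Up to that time $S_t\le V_c(a+ct-|B_t|)$, since $g\ge a+c\,\cdot$. By Lemma \ref{le:line} there is $x_1=x_1(\eta)$ such that $S_t\le\delta/2$ whenever $|B_t|\le ct-x_1/c$.

Choose an integer $M$ with $\bP(|B_t|\le t-x_1\text{ for all }t\ge M)\ge1/2$. Choose $s_1<\dots<s_m$ in $E$, with gaps at least $Mc^{-2}$ and with $N_c/M\le m\le N_c$. By time reversal and scaling, each of the events
\[
G_j=\{|B_{s_j}-B_{s_i}|\le c(s_j-s_i)-x_1/c\ \text{ for all }i<j\}
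\]
has probability at least $1/2$.

Let $S^j$ be the copy of $S$ that is built from $B_{s_j+\cdot}-B_{s_j}$ and starts at time $s_j$, with $S^j=0$ before $s_j$. Let $S^*=\max_jS^j$, and let $\sigma$ be the stopping time that defines $\Cp_E(g)$. On $[0,\sigma]$, the process $S^*$ is a subsolution between the times $s_j$, and it jumps up by at least $(\delta/2)\one_{G_j}$ at $s_j$. Put
\[
R_t=\frac\delta2\,e^{-\Phi(1)(s_m-t)}\sum_{s_j>t}\bP(G_j\mid\cB_t).
\]
Then $R\le m\delta/2\le1$, so the drift $\Phi(1)R$ of $R$ is at least $\psi(R)$. At $s_j$ the process $R$ jumps down by at most $(\delta/2)\one_{G_j}$. By convexity of $\psi$, $(S^*+R)/2$ is a subsolution on $[0,\sigma]$. It vanishes at large times, so Lemma \ref{le:cap}\ref{cb} gives
\[
\Cp_E(g)\ge\frac{S^*_0+R_0}2\ge\frac{m\delta}8e^{-\Phi(1)\max E}\ge\frac{\eta}{16M}e^{-\Phi(1)\max E}.\qedhere
\]
\end{proof}

The next lemma concerns the Green function of space-time Brownian motion killed at rate one,
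\[
G(t,x)=e^{-t}(2\pi t)^{-d/2}e^{-|x|^2/2t}\one_{\{t>0\}}.
\]
Let $e_0,\dots,e_d$ be the coordinate vectors of $\R^{1+d}$.

\begin{lemma}\label{le:green}
Let $N',s^*\ge1$ and $R=2\sqrt d\log(2N')$. There is $R'$ with the following property. Let $y=(s,z)$ with $1\le s\le s^*$ and $|z|\le s$, let $y'=-\mu y$ with $0\le\mu\le1$, and let
\[
\cT=\{y\}\cup\{y\pm Re_i,\ y'\pm Re_i:\ 0\le i\le d\}.
\]
Then $\max_{b\in\cT}G(\xi+b)\ge N'G(\xi)$ whenever $|\xi|\ge R'$.
\end{lemma}
\begin{proof}
Let $\xi=(t,x)$ with $t>0$, and put $u=x/t$. A direct computation gives
\[
\log\frac{G(\xi+y)}{G(\xi)}=\frac{ts}{2(t+s)}\Big|u-\frac zs\Big|^2-\frac{|z|^2}{2s}-s-\frac d2\log\Big(1+\frac st\Big).
\]
Suppose that $|x|\ge\Xi(t\vee1)$ with $\Xi\ge2$. The right side is then at least
\[
\frac{(t\wedge1)|u|^2}{16}-\frac{(3+d)s}{2(t\wedge1)}\ge\frac1{t\wedge1}\Big(\frac{\Xi^2}{16}-\frac{(3+d)s^*}2\Big).
\]
Fix $\Xi$ so large that this is at least $\log N'$.

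In the remaining region, $|\xi|\to\infty$ forces $t\to\infty$ with $|u|\le\Xi$. Then, uniformly for bounded $b=(b_0,b')$,
\[
\log\frac{G(\xi+b)}{G(\xi)}=b_0\Big(\frac{|u|^2}2-1\Big)-u\cdot b'+o(1).
\]
This linear form in $b$ is nonnegative at $y$ or at $y'$. One of its coefficients has absolute value at least $1/(2\sqrt d)$. So the form is at least $\log(2N')$ at some point of $\cT$.
\end{proof}

For an integer $L\ge4$ and a phase $\theta\in[0,1)$, let $\lceil t\rceil$ denote the least point of the lattice $Lc^{-2}(\theta+\mathbb Z)$ that is at least $t$. Define the staircase
\[
Q_{a,c,\theta}(t)=a+c\lceil t\rceil\ \ge\ a+ct .
\]
The essential feature of the next estimate is that it loses no factor depending on $L$.

\begin{proposition}\label{pr:stair}
Suppose that Condition \ref{con} fails. For every $L\ge4$ there are arbitrarily large $c$ such that
\[
\Cp_{\{0\}}(Q_{a,c,\theta})\ge V_c(a+5/c)\wedge1\qquad\text{for all }a>0,\ \theta\in[0,1).
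\]
\end{proposition}
\begin{proof}
\emph{Step 1: parameters.} Cover the unit sphere of $\R^d$ by $N_0$ open caps $\{\omega:\omega\cdot e>1-1/L\}$, where $e$ is a unit vector, and put $N=2LN_0$. Let $N'=6N(4d+5)$, let $R$ be as in Lemma \ref{le:green}, and put $c_0=1/(R+2)$ and $\Delta=Lc_0^{-2}$. Let $R'$ be given by that lemma with $s^*=2\Delta$. All these numbers depend only on $L$ and $d$, as will a number $Z\ge1$ chosen in Step 3.

Since Condition \ref{con} fails, there are arbitrarily large $n\ge1$ with
\[
\Phi(ne^Z)\le(1+1/Z)\Phi(n).
\]
We prove the assertion for $c=c_0\sqrt{\Phi(n)}$, which is arbitrarily large because \eqref{eq:KO} forces $\Phi\to\infty$. By \eqref{eq:Y}, capacities do not change if we multiply time by $\Phi(n)$ and space by $\sqrt{\Phi(n)}$, and divide $\psi$ by $\Phi(n)$. So in the rest of the proof we may assume that
\[
c=c_0,\qquad\Phi(n)=1,\qquad\Phi(M)\le1+1/Z\quad\text{for }M=ne^Z .
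\]

For an open set $O\subseteq\R^{1+d}$ and a starting point $\xi$, let $\zeta_O$ be the hitting time of $O$ by $\xi_r=\xi+(r,B_r)$. Put
\[
u_O(\xi)=\Cp(\zeta_O),\qquad\pi_O(\xi)=\bE e^{-\zeta_O}.
\]
Both quantities are monotone in $O$ and are unchanged when $O$ and $\xi$ are translated together. From now on, let
\[
O=\{(t,x):t>0,\ |x|>a+5/c+ct\},
\]
and let $O'$ be the interior of $\{(t,x)\in\R^{1+d}:|x|>a+c\lceil t\rceil\}$. It is enough to prove that $u_{O'}(0)\ge u_O(0)\wedge1$.

\emph{Step 2: translating pieces of $O$ into $O'$.} Cover $\R/\Delta\mathbb Z$ by $2L$ open arcs of length $c^{-2}$. Then $O$ is the union of $N$ open sets $O_j$, in each of which $t$ belongs to one arc modulo $\Delta$ and $x/|x|$ belongs to one cap.

Fix $j$, and let $e$ be the centre of its cap. Choose $s\in[\Delta,2\Delta)$ such that the arc, shifted by $s$, consists of the times lying between $c^{-2}$ and $2c^{-2}$ before a lattice point. Let $\cT$ be the set of Lemma \ref{le:green} for
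\[
y=s(1,ce),\qquad y'=(s-2\Delta)(1,ce).
\]
We claim that
\begin{equation}\label{eq:incl}
O_j+b+b'\subseteq O'\qquad\text{for all }b\in\cT,\ |b'|\le2 .
\end{equation}
Indeed, let $(t,x)\in O_j$ and $s'\in\{s,s-2\Delta\}$. Then
\[
|x+cs'e|\ge|x|+cs'-c|s'|/L>a+3/c+c(t+s').
\]
A further displacement of length at most $R+2=1/c\le c^{-2}$ leads to a point $(t',x')$ with $|x'|>a+2/c+c(t+s')$ and $\lceil t'\rceil<t+s'+2c^{-2}$. So $|x'|>a+c\lceil t'\rceil$. As the set on the left of \eqref{eq:incl} is open, the claim follows.

\emph{Step 3.} We show that for every $\xi$,
\begin{equation}\label{eq:key}
u_O(\xi)\ge2Nn\quad\Longrightarrow\quad u_{O'}(\xi)\ge2Nn .
\end{equation}
By Lemma \ref{le:cap}\ref{cc}, some $j$ satisfies $u_{O_j}(\xi)\ge2n$. Let $\cD$ be the union of the open unit balls centred at the points where $u_{O_j}>M$. It contains $O_j$. Put $\cD'=\cD+\cT$. We first prove that
\begin{equation}\label{eq:pi}
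\pi_{\cD'}(\xi)\ge6Ne^{-Z}.
\end{equation}

Suppose first that $\cD$ contains a point that is later than $\xi$ and within distance $R'$ of it. Since $s\ge4$, the set $\cD+y$ contains a unit ball whose centre is at bounded distance from $\xi$ and at least three time units later. So $\pi_{\cD'}(\xi)\ge\kappa_0$, where $\kappa_0>0$ depends only on $L$ and $d$. We choose $Z$ so that $6Ne^{-Z}\le\kappa_0$.

Suppose now that there is no such point. Then $\xi\notin\cD$, and $u_{O_j}\le M$ at the point where the path hits $\cD$. Lemma \ref{le:cap}\ref{ca} and \ref{ce} give $2n\le n+M\pi_\cD(\xi)$, so $\pi_\cD(\xi)\ge e^{-Z}$. With an independent unit exponential variable $\mathbf e$, let
\[
\pi^m(\xi)=1-\bE\exp\Big(-m\int_0^{\mathbf e}\one_\cD(\xi_r)\,dr\Big).
\]
Since $\cD$ is open, $\pi^m\uparrow\pi_\cD$ everywhere. The Feynman-Kac formula gives
\[
\pi^m(\xi)=\int_\cD G(\xi'-\xi)\,m\big(1-\pi^m(\xi')\big)\,d\xi' .
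\]
By Lemma \ref{le:green}, $\sum_{b\in\cT}\pi^m(\xi-b)\ge N'\pi^m(\xi)$. Let $m\to\infty$, and note that $\pi_\cD(\xi-b)=\pi_{\cD+b}(\xi)\le\pi_{\cD'}(\xi)$ and $|\cT|\le4d+5$. This gives $\pi_{\cD'}(\xi)\ge6N\pi_\cD(\xi)$, and \eqref{eq:pi} follows.

By \eqref{eq:incl} and translation, $u_{O'}>M$ on the closure of $\cD'$. Lemma \ref{le:cap}\ref{ca} and \ref{cf}, Jensen's inequality and \eqref{eq:pi} now yield
\[
u_{O'}(\xi)\ge M\,\bE e^{-(1+1/Z)\zeta_{\cD'}}\ge ne^Z\big(6Ne^{-Z}\big)^{1+1/Z}\ge\frac{6Nn}{e}\ge2Nn .
\]
This proves \eqref{eq:key}.

\emph{Step 4.} Start from $\xi=0$. By \eqref{eq:key} we may assume that $u_O(0)<2Nn$. Let $Y=Y^{k,T}$ correspond to $\zeta_O$, and put $\zeta=\zeta_O\wedge\inf\{t:Y_t\ge2Nn\}$. On $\{\zeta<\infty\}$, Lemma \ref{le:cap}\ref{ca} gives $Y_\zeta\le2Nn\le u_O(\xi_\zeta)$. Hence $Y_\zeta\le u_{O'}(\xi_\zeta)$, by \eqref{eq:key}. Since $Y$ is a solution on $[0,\zeta]$, Lemma \ref{le:cap}\ref{cb} applied to $\zeta_{O'}$ gives $u_{O'}(0)\ge Y_0$. Let $k,T\to\infty$.
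\end{proof}

\subsection{Proof of Theorem \ref{th:converse}}
Sufficiency is Theorem \ref{th:test}. For necessity we may take $\cH=H_E^+$. Suppose that $\cH$ has an upper function and that Condition \ref{con} fails.

\emph{Step 1: \eqref{eq:KO} holds.} If the coalescent stayed infinite, infinitely many disjoint lines of descent would cross $(s,s+\ep]$, and \ref{L1} would give $H(s,s+\ep)=\infty$. So $v$ is finite. Suppose that \eqref{eq:KO} fails, so that $W$ is defined on $\R$. Let $r,z>0$, $0<\delta\le1$ and $\Gamma=\{(0,t):0<t<\delta\}$. Put
\[
S_t=\big(W(r-z-B^1_t)-v(\delta-t)\big)^+\quad\text{for }t<\delta,\qquad S_t=0\quad\text{for }t\ge\delta .
\]
By Tanaka's formula and superadditivity of $\psi$, this is a bounded subsolution up to the stopping time of $(\Gamma,r)$. Letting $z\to\infty$ gives $\Cp(\Gamma,r)=\infty$. By Proposition \ref{pr:transfer} and shift invariance,
$\PP(\sup_{\ep<\delta}H(s,s+\ep)>r)\ge e^{-|\La|\delta}$ for all $s$, $r$ and $\delta$. No gauge can then be an upper function, which is a contradiction.

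\emph{Step 2: a family of lines.} For $c\ge1$ let
\[
a_c=\inf\{a>0:N_cV_c(a)\le1\},\qquad g_{c,x}(t)=a_c+x/c+ct .
\]
For fixed $a>0$, Lemma \ref{le:line} gives $N_cV_c(a)\le Cc^2e^{-ca/d}W(a/(2\sqrt d))$. So $a_c$ is finite and tends to $0$ as $c\to\infty$. We have $N_cV_c(a_c+1/c)\le1<N_cV_c(a_c-1/c)$. Write $\cE(g)$ for the event that $\cH(\ep)>g(\ep)$ for some $\ep\le1$. Lemmas \ref{le:line} and \ref{le:set}(I) and Proposition \ref{pr:transfer} give, for $x\ge4$,
\begin{equation}\label{eq:lines}
\PP(\cE(g_{c,x}))\le Ce^{-2x/d},\qquad N_cV_c(a_c+x/c)\ge\kappa^{x}.
\end{equation}
In particular $\cH$ is almost surely bounded on $(0,1]$.

Let $g_0=\inf_{m\ge4}g_{2^m,m}$. This is a gauge with $g_0(0+)=0$. Almost surely only finitely many of the events $\cE(g_{2^m,m})$ occur. Each line has a positive intercept, so any finitely many of them lie above $g_0$ by a positive margin near $0$. Hence $g_0$ is an upper function.

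Assume, for a contradiction, that $F$ gives an integral test. Then $\int_{0+}F(t,g_0(t))dt<\infty$. For a gauge $g$ put
\[
I(g)=\int_0^1F(t,g(t))\one_{\{g(t)<g_0(t)\}}dt,\qquad\text{and let}\qquad
\omega(x)=\limsup_{c\to\infty}\ \sup_{x'\ge x}I(g_{c,x'}).
\]

\emph{Step 3: $\omega(x)\to0$ as $x\to\infty$.} Otherwise there are $c_k\to\infty$ and $x_k\ge k+4$ with $\inf_kI(g_{c_k,x_k})>0$. The set where $g_{c,x}<g_0$ is bounded away from $0$ and is contained in $(0,g_0(1)/c]$. Passing to a subsequence, we may assume that these sets are disjoint. The gauge $g=g_0\wedge\inf_kg_{c_k,x_k}$ then satisfies $\int_{0+}F(t,g(t))dt=\infty$. But $g$ is an upper function, by \eqref{eq:lines} and the Borel-Cantelli lemma. This contradicts the test.

Fix $x_0\ge4$ with $\omega(x_0)<\infty$, and write $Q_{c,\theta}$ for the staircase $Q_{a,c,\theta}$ with $a=a_c+x_0/c$. It depends on $L$.

\emph{Step 4: some staircases have small integral.} If $\theta$ is uniform on $[0,1)$, then for each $t$ the variable $c^2(\lceil t\rceil-t)$ is uniform on $[0,L)$. By Fubini's theorem,
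\[
\int_0^1I(Q_{c,\theta})\,d\theta=\frac1L\int_{x_0}^{x_0+L}I(g_{c,x})\,dx .
\]
For any $x_1\ge x_0$, the upper limit of the right side as $c\to\infty$ is at most $(x_1-x_0)\omega(x_0)/L+\omega(x_1)$. By Step 3, this is as small as we wish if first $x_1$ and then $L$ are chosen large.

\emph{Step 5: all staircases are crossed with probability bounded below.} Fix $L$, and let $c$ be one of the slopes given by Proposition \ref{pr:stair}. By that proposition and \eqref{eq:lines}, $N_c\Cp_{\{0\}}(Q_{c,\theta})\ge\eta$, where $\eta>0$ does not depend on $L$, $c$ or $\theta$. Lemma \ref{le:set}(II) gives $\Cp_E(Q_{c,\theta})\ge\eta'$.

For $t>1$ we have $Q_{c,\theta}(t)\ge c/2+ct/2$. By Lemmas \ref{le:set}(I) and \ref{le:line}, $\Cp_E(c/2+(c/2)\,\cdot)\to0$ as $c\to\infty$. So for large $c$, Lemma \ref{le:cap}\ref{cc} shows that the pairs $(s,t)$ with $s\in E$ and $t-s\le1$ already give capacity at least $\eta'/2$. By Proposition \ref{pr:transfer}, $\PP(\cE(Q_{c,\theta}))\ge\eta''$, where $\eta''>0$ does not depend on $L$, $c$ or $\theta$.

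\emph{Step 6: conclusion.} By Steps 4 and 5 we can choose staircases $Q_k$, with slopes $c_k\to\infty$, such that
\[
I(Q_k)\le2^{-k},\qquad\PP(\cE(Q_k))\ge\eta''.
\]
Let $g=g_0\wedge\inf_kQ_k$. This is a gauge. The infimum is attained at each $t>0$, because $Q_k(t)\ge c_kt$. Hence $\int_{0+}F(t,g(t))dt<\infty$, and by the test $g$ is an upper function.

On the other hand, with probability at least $\eta''$ infinitely many of the events $\cE(Q_k)$ occur. Since $\cH$ is bounded and $Q_k(\ep)\ge c_k\ep$, the corresponding values of $\ep$ tend to $0$. So with positive probability $\cH(\ep)>g(\ep)$ for arbitrarily small $\ep$. This contradiction completes the proof. \qed

\end{document}
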